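# Classification of rogue waves and existence of non-rational rogue waves in the three-wave resonant interaction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves of the (1+1)-dimensional three-wave resonant interaction systems are studied without any ansatz. For all signs of the nonlinear coefficients, every rational rogue wave is proved to belong to one of the three determinant families of Yang and Yang. Apart from a borderline set of backgrounds, rationality need not be assumed. It is enough that the solution approach the plane wave like $(x^2+t^2)^{-\alpha/2}$ with $\alpha>1/2$, or satisfy a weaker integral condition that allows the phases to drift. The exact number of irreducible parameters is also found, including the double-root case that was left open. Finally, it is shown that the determinant families do not contain all rogue waves. On an open set of backgrounds and for every $\alpha<1/2$, an infinite-dimensional family of non-rational rogue waves with that decay bound is constructed. Thus the exponent $1/2$ cannot be lowered.

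## 1. Introduction

The resonant interaction of three wave packets is a basic mechanism of energy exchange in fluids, optics and plasmas, and its envelope equations are integrable [1]. On a plane-wave background these equations have rogue waves, that is, disturbances localized in both space and time.

The first such solutions were found by Darboux transformation [2,3]. Yang and Yang [4] then obtained three families of arbitrary order by the bilinear method, attached to a simple root, two simple roots and a double root of a quartic equation. Later work has described the patterns of these and related solutions [5,6] and extended the construction to two space dimensions [7].

These results construct solutions, but do not determine whether other rogue waves exist. Two further questions were left open in [4]: the number of irreducible parameters in the double-root family (Remark 6 there), and whether the two-root family depends on the choice of roots (Remark 2 there). The closest classification theorem we know is that of Liu, Wei and Yang [8]. Using the robust inverse scattering transform of Bilman and Miller [9], they proved that algebraically decaying solutions of the elliptic Boussinesq equation are rational. Their proof begins by upgrading the decay through ellipticity. The three-wave system is hyperbolic and carries radiation, so that step is not available.

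In this article we prove that the families of [4] contain all rational rogue waves and, off a borderline set of backgrounds, all rogue waves with decay exponent above $1/2$. We answer the two questions above. We also construct rogue waves of a new kind, made of three radiation modes whose phase shifts on the background cancel.

Several tools are borrowed. Controlling square-integrable perturbations by a trace identity is in the spirit of Deift and Killip [10]. Describing rational solutions by point-supported functionals follows Wilson [11], and our Darboux matrix has Sakhnovich's form [12]. The construction of radiation uses the Riemann–Hilbert methods of Beals and Coifman [13] and Deift and Zhou [14], in a real-variable form similar to Varzugin's [15].

Sec. 2 introduces the equations and boundary conditions. Sec. 3 states the results, Sec. 4 derives them, and Sec. 5 concludes.

## 2. Preliminaries

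The three-wave system is
$$(\partial_t+c_j\partial_x)u_j=\epsilon_j\bar u_k\bar u_l,\qquad \{j,k,l\}=\{1,2,3\},\tag{1}$$
with $c_1>c_2>c_3=0$, $\epsilon_1=1$ and $\epsilon_2,\epsilon_3=\pm1$. The signs $(1,-1,1)$ give the soliton-exchange case. The other signs give the explosive and stimulated backscatter cases.

For non-zero real $\rho_j$ put $\gamma_j=\epsilon_j\rho_k\rho_l/\rho_j$. The background is
$$u_{1,0}=\rho_1e^{i(k_1x+\omega_1t)},\quad u_{2,0}=\rho_2e^{i(k_2x+\omega_2t)},\quad u_{3,0}=i\rho_3e^{-i[(k_1+k_2)x+(\omega_1+\omega_2)t]},$$
where $\omega_j+c_jk_j=-\gamma_j$ for $j=1,2$ and $\omega_1+\omega_2=\gamma_3$. Set $U_j=u_j/u_{j,0}$ and
$$X_1=\frac{\gamma_1(x-c_2t)}{c_1-c_2},\quad X_2=\frac{\gamma_2(x-c_1t)}{c_2-c_1},\quad n_1=\frac{\gamma_1c_2}{\gamma_3(c_1-c_2)},\quad n_2=\frac{-\gamma_2c_1}{\gamma_3(c_1-c_2)}.$$
With $\partial_j=\partial/\partial X_j$ for $j=1,2$ and $\partial_3=-n_1\partial_1-n_2\partial_2$, Eq. (1) becomes
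$$\partial_jU_j=i(U_j-\bar U_k\bar U_l).\tag{2}$$
The soliton-exchange case is $n_1,n_2>0$.

A **rogue wave** is a $C^1$ solution on $\mathbb R^2$ such that
$$U_j\to1\quad\text{as }|X|\to\infty.\tag{3}$$
It is **rational** if the $U_j$ are rational functions. The plane wave counts as the rogue wave of order zero.

Write $\langle X\rangle=(1+|X|^2)^{1/2}$. A $C^1$ solution on $\mathbb R^2$ satisfies **condition (D)** if there are real $C^1$ functions $\varphi_j$ with $\varphi_1+\varphi_2+\varphi_3=0$ such that
$$q:=\sum_j\big(|U_je^{-i\varphi_j}-1|+|\nabla\varphi_j|\big)\to0\ \text{ as }|X|\to\infty,\qquad \iint q^2\langle X\rangle^{-1}dX<\infty .$$
For example, (D) holds with $\varphi_j=0$ if $U_j-1=O(|X|^{-\alpha})$ with $\alpha>1/2$.

Eq. (2) is the compatibility condition of
$$d\psi=\omega\psi,\qquad \omega=-iJ^{-1}(\lambda D+H),\tag{4}$$
where $J=\mathrm{diag}(n_1,n_2,1)$, $D=\mathrm{diag}(dX_1,dX_2,0)$ and
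$$H=\begin{pmatrix}n_2&-n_2\bar U_3&U_2\\-n_2U_3&n_2&0\\ \bar U_2&0&0\end{pmatrix}dX_1+\begin{pmatrix}-n_1&n_1\bar U_3&0\\ n_1U_3&1-n_1&\bar U_1\\0&U_1&0\end{pmatrix}dX_2 .$$
Since $H$ is Hermitian, solutions $\psi,\tilde\psi$ with parameters $\lambda,\tilde\lambda$ satisfy
$$d(\psi^\dagger J\tilde\psi)=i(\bar\lambda-\tilde\lambda)\,\psi^\dagger D\tilde\psi.\tag{5}$$
Throughout, $\eta=\operatorname{Im}\lambda$, and $\omega^0,H^0$ refer to $U_j\equiv1$. A direction $v\in\mathbb R^2$ is **positive** if $v_1,v_2>0$. In that case $D(v)\ge0$.

## 3. General rogue wave solutions

### 3.1 Root structure

Let
$$\lambda(z)=\frac{n_1}{z}+\frac{n_2}{z-1}-z,\qquad \mathbf e(z)=\Big(\frac1z,\frac1{z-1},1\Big)^T,\qquad \xi(z)=-i\Big(\frac{X_1}{z}+\frac{X_2}{z-1}\Big).$$
On the background, $\mathbf e\,e^{\xi}$ solves (4) with $\lambda=\lambda(z)$. We have
$$\mathbf e(\zeta)^TJ\mathbf e(z)=\frac{\lambda(z)-\lambda(\zeta)}{\zeta-z},\tag{6}$$
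so the spectral projectors of $\omega^0$ are $\Pi^0(z)=-\mathbf e\mathbf e^TJ/\lambda'(z)$. Put
$$\theta(z)=d\xi,\qquad \ell(z)=\operatorname{Re}\theta(z)=-\operatorname{Im}z\,\Big(\frac{dX_1}{|z|^2}+\frac{dX_2}{|z-1|^2}\Big).$$

The function $\mathcal Q_1$ of [4] satisfies $\mathcal Q_1(iz)=i\lambda(z)$. Its quartic equation therefore describes the **critical points**, where $\lambda'(z)=0$. By [4, Sec. 3.1], the soliton-exchange case has two conjugate pairs of simple critical points, or one conjugate pair of double ones. The other cases have two real simple critical points. The remaining two form a conjugate pair, two real simple points, or a real double point, according as the discriminant $\Delta$ of [4] is negative, positive or zero. We call the last situation the **borderline case**.

Three elementary facts will be used.

* **(F1)** Different critical points have different critical values, because $\lambda$ has degree three. Hence non-real critical points have non-real values.
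* **(F2)** If $z\ne\zeta$, $\lambda(z)=\lambda(\zeta)\neq\infty$ and $\ell(z)=\ell(\zeta)$, then $z$ and $\zeta$ are real. Indeed, comparing $\operatorname{Im}\lambda$ gives $\operatorname{Im}z=\operatorname{Im}\zeta$. If this is non-zero, then $|z|=|\zeta|$ and $|z-1|=|\zeta-1|$, so $z=\zeta$.
* **(F3)** At a non-real critical point, $z^2/(z-1)^2$ is not real. Otherwise $n_1z^{-2}+n_2(z-1)^{-2}=-1$ would make both $z^2$ and $(z-1)^2$ real.

### 3.2 Rogue wave solutions

Let $Z$ contain one point from each conjugate pair of non-real critical points. For a critical point, let $M\in\{2,3\}$ be its multiplicity plus one.

An **admissible space** is a sum $\mathcal V=\bigoplus_{z_0\in Z}\mathcal V_{z_0}$, where $\mathcal V_{z_0}$ is a finite-dimensional space of functionals $\nu(f)=\sum_{k\le K} c_kf^{(k)}(z_0)$ such that

* $\mathcal V_{z_0}$ is invariant under $\nu\mapsto\nu(\lambda\,\cdot)$;
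* $\mathcal V_{z_0}$ does not contain the evaluation $f\mapsto f(z_0)$.

For a basis $\nu_a$ of $\mathcal V$, define
$$\tau_{n,k}=\det\left(\bar\nu_a\nu_b\Big[\frac{e^{\xi(z)-\xi(\zeta)}}{\zeta-z}\Big(\frac z\zeta\Big)^k\Big(\frac{z-1}{\zeta-1}\Big)^n\Big]\right),\qquad U^{\mathcal V}=\frac{(\tau_{1,0},\,\tau_{0,-1},\,\tau_{-1,1})}{\tau_{0,0}}.\tag{7}$$
Here $\nu_b$ acts on $z$, and $\bar\nu_a$ acts on $\zeta$ with conjugated points and coefficients. Sec. 3.3 shows that these are exactly the solutions of [4], with the same notion of order.

**Theorem 1.** *For any signs of the nonlinear coefficients:*

*(a) Every rational rogue wave equals $U^{\mathcal V}$ for an admissible space $\mathcal V$.*

*(b) Outside the borderline case, every solution satisfying (D) has the form $U_j=e^{i\vartheta_j}U_j^{\mathcal V}$, with real constants $\vartheta_j$ of sum zero.*

**Theorem 2.** *The map $\mathcal V\mapsto U^{\mathcal V}$ is injective, and the admissible spaces of each order form a complex affine space. Modulo translations of $(x,t)$, the rogue waves of a given non-zero order have exactly*

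* *$N-1$ complex parameters for one simple root;*
* *$N_1+N_2-1$ for two simple roots;*
* *$\max(2N_1-1,\,2N_2-2)$ for a double root.*

*For simple roots, the family of a given order does not depend on the choice of $Z$.*

**Theorem 3.** *Suppose that*
$$n_1,n_2>0,\qquad n_1\ne n_2,\qquad n_1+n_2<\tfrac12.\tag{8}$$
*For every $\alpha\in(0,1/2)$ there are non-rational smooth rogue waves with $U_j-1=O(|X|^{-\alpha})$. They are parametrized by an arbitrary sufficiently small, non-zero, real $C_c^\infty$ function $\beta$ on an interval, and different $\beta^2$ give different solutions.*

These theorems are proved in Sec. 4.

**Remark 1.** In the explosive and backscatter cases with $\Delta\ge0$, the set $Z$ is empty. The plane wave is then the only rational rogue wave.

**Remark 2.** The double-root count agrees with the cases $N_1N_2=0$, $(1,1)$ and $(1,2)$ worked out in [4]. The general bound given there is $2(N_1+N_2-1)$.

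**Remark 3.** Condition (8) holds, for instance, in the soliton-exchange case with $c_1=2$, $c_2=1$, $\rho_1=\rho_2=3$, $\rho_3=1$. Then $(n_1,n_2)=(1/9,2/9)$.

### 3.3 Connection with the bilinear rogue waves

Near $z_0\in Z$, Ref. [4] uses the local coordinate $\kappa$ defined by $\lambda(z)=\lambda(z_0)\sum_{k\ge0}\kappa^{Mk}/(Mk)!$. Holomorphic functions of $\lambda$ are then the same as holomorphic functions of $\kappa^M$.

Let $\Gamma$ be the set of differential orders of the non-zero elements of $\mathcal V_{z_0}$. It omits $0$, and it contains $k-M$ whenever it contains $k\ge M$. Hence
$$\Gamma=\{Mi-I:\ 1\le I\le M-1,\ 1\le i\le N_I\}$$
for some integers $N_I\ge0$. These integers, for all $z_0\in Z$, are the **order**.

Up to a factor, a functional of order $MN_I-I$ extracts the coefficient of $\kappa^{MN_I-I}$ in $f\exp(\sum_r a_{r,I}\kappa^r)$, for suitable $a_{r,I}$. Multiplying $f$ by powers of $\kappa^M$, we obtain the basis
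$$f\mapsto[\kappa^{Mi-I}]\,\Big(f\exp\sum_{r\ge1}a_{r,I}\kappa^r\Big),\qquad 1\le i\le N_I .$$
Conversely, any such collection spans an admissible space.

In this basis, with $p=iz$, Eq. (7) is the solution in Theorems 4–6 of [4], which is rewritten through Schur polynomials in Theorems 1–3 there. We take from those theorems the fact that every $U^{\mathcal V}$ is a regular rational solution satisfying (3).

## 4. Derivation

In Secs. 4.1–4.4 we assume (D). Replace $\psi$ by $e^{-i\Phi}\psi$, where $\Phi=\mathrm{diag}(\varphi_2,-\varphi_1,0)$. Then $H$ becomes
$$e^{-i\Phi}He^{i\Phi}+J\,d\Phi=H^0+h,\qquad h=h^\dagger,\quad |h|\le Cq.$$
We will attach a line of solutions of (4) to each $z$ and show that it depends rationally on $z$.

### 4.1 Eigenfunctions off the real axis

Let $\Lambda$ be the open set of non-critical values $\lambda$ whose three preimages are not all real. By (F2), the three forms $\ell(z)$ are distinct for $\lambda\in\Lambda$.

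**Lemma 1.** *For $\lambda\in\Lambda$, the solution space of (4) is a direct sum of lines $E(z)$, $\lambda(z)=\lambda$, on which $\log|\psi|=\ell(z)(X)+o(|X|)$. The corresponding projectors $\Pi(X;z)$ are holomorphic in $z$. Locally uniformly in $z$,*
$$\Pi\to\Pi^0\ \text{ as }|X|\to\infty,\qquad \iint|\Pi-\Pi^0|^2\langle X\rangle^{-1}dX\le C.\tag{9}$$
*If $\psi(z)$ spans $E(z)$, then*
$$\Pi(z)=\frac{\psi(z)\psi(\bar z)^\dagger J}{\psi(\bar z)^\dagger J\psi(z)}.\tag{10}$$
*Moreover, $\Pi-\Pi^0=O(1/|\eta|)$ as $|\eta|\to\infty$, uniformly in $X$ and $\operatorname{Re}\lambda$. Finally, $\Pi$ is holomorphic at every non-real, non-critical $z$.*

*Proof.* Choose $v$ for which the three numbers $\ell(z)(v)$ are distinct. Write $\psi=c_0(\mathbf e(z)+m)$ with $m\in\ker\Pi^0(z)$. Along lines parallel to $v$, Eq. (4) gives
$$m'=Bm+Q(m).$$
Here $B$ is constant with no imaginary eigenvalue, and $Q$ is a quadratic polynomial with coefficients $O(q)$. On every such line far enough from the origin, contraction with the Green's function of $B$ gives a solution with
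$$|m(X)|\le C\int_{\mathbb R} e^{-c|s|}q(X+sv)\,ds.\tag{11}$$
The corresponding $\psi$ has growth rate $\lim s^{-1}\log|\psi(X+sv)|=\ell(z)(v)$ as $s\to\pm\infty$.

The three solutions so obtained form a basis. Thus every non-zero solution has forward and backward rates among these three numbers, and exactly one line $E(z)$ has both rates equal to $\ell(z)(v)$.

Since $\omega$ is bounded, $\log|\psi|$ is Lipschitz on $\mathbb R^2$. The rates are therefore independent of $X$ and continuous in $v$. So $E(z)$ is the same for all far lines and all nearby directions. The far lines of two different directions cover a neighbourhood of infinity, and (11) gives (9). The relation $d\log c_0=\theta+O(q)$ gives the growth in all directions. The contraction is holomorphic in $\lambda$.

By (5), $\psi(\bar z)^\dagger J\psi(\zeta)$ is constant when $\lambda(\zeta)=\lambda(z)$. For $\zeta\ne z$ it decays in some direction, so it vanishes. This proves (10).

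For large $|\eta|$ and generic $v$, use the normalized eigenbasis of $\omega^0$. Then $B$ is diagonal with real parts of modulus at least $c|\eta|$, so the contraction works on every line and gives the bound $O(1/|\eta|)$.

If $z$ is non-real and non-critical, $B$ has no imaginary eigenvalue for generic $v$, by (F2), even when $\lambda(z)$ is a critical value. Contraction on one far line, together with (10), gives holomorphy there. ∎

### 4.2 Continuation across the real axis

**Lemma 2.** *$\Pi(X;z)$ extends holomorphically to every real non-critical $z$, and to $z=0,1,\infty$. At these three points it equals $\Pi^0$.*

*Proof.* Let $\lambda_*\in\mathbb R\cup\{\infty\}$ lie outside $\Lambda$, and let $z(\lambda)$ be a non-critical preimage near $\lambda_*$.

*Step 1: a definite form.* Choose a matrix $S(\lambda)$, holomorphic near $\lambda_*$ and real for real $\lambda$, whose first column is proportional to $\mathbf e(z)$ and for which
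$$S^TJS=\Sigma=\mathrm{diag}(\sigma,\Sigma')$$
is constant and orthogonal. Then $S^T(\lambda D+H^0)S=\mathrm{diag}(K_0,K)$ with $K_0=i\sigma\theta(z)$. With a dot for $d/d\lambda$, put
$$F=(\dot K-\sigma\dot K_0\Sigma')\big|_{\lambda_*}.$$
We want $F(v)$ to be definite for some positive $v$.

(i) Suppose the three preimages are distinct, as they are for $\lambda_*=\infty$. Take all columns of $S$ to be eigenvectors, so that $\Sigma=\mathrm{diag}(\sigma_k)$. For the $j$-th preimage,
$$F=\mathrm{diag}\big(\sigma_k(w_k-w_j)\big)_{k\ne j},\qquad w_k=\frac{\mathbf e^TD\mathbf e}{\mathbf e^TJ\mathbf e}(z_k).$$
The forms $w_k$ are distinct. At infinity they are $dX_1/n_1$, $dX_2/n_2$ and $0$. For finite $\lambda_*$, the value of $w_k$ on $(n_1,n_2)$ is $1+1/\lambda'(z_k)$, so $w_k$ determines $z_k^2$ and $(z_k-1)^2$.

Choose a positive $v$ and labels such that $w_1(v)>w_2(v)>w_3(v)$. Since $\sigma_kw_k(v)\ge0$, we have $\sigma_1\ge\sigma_2\ge\sigma_3$. Hence $F(v)$ is definite for

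* $j=1,3$ if all signs agree;
* $j=2,3$ for the signs $(+,+,-)$;
* $j=1,2$ for the signs $(+,-,-)$.

Two preimages suffice, because the three projectors sum to $I$.

(ii) Suppose the other two preimages coincide at a critical point $z_c$. By (6), the $J$-complement of $\mathbf e(z)$ is spanned by the null vector $\mathbf e(z_c)$ and by $\mathbf e'(z_c)$. Take $\Sigma'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with the second column of $S(\lambda_*)$ equal to $\mathbf e(z_c)$. That column is null for all $\lambda$, so at $\lambda_*$, for positive $v$,
$$K_{11}=0,\qquad F_{11}(v)=\mathbf e(z_c)^TD(v)\mathbf e(z_c)>0.$$
Also $K_{22}(v)\ne0$. Otherwise $\omega^0(v)$ would be scalar on the complement, whereas $(\omega^0-\theta)(v)\mathbf e'=\theta'(v)\mathbf e\neq0$ at $z_c$.

Now multiply the second and third columns of $S$ by $e^{\pm\tau(\lambda-\lambda_*)}$. This changes only the entry $F_{22}$, by $-2\tau K_{22}$. A suitable real $\tau$ makes $F(v)$ positive definite.

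*Step 2: an exact differential.* Put $I_j=|U_j|^2-1$. By (2), $\partial_1I_1=\partial_2I_2=\partial_3I_3$. Hence the Manley–Rowe forms
$$\alpha_1=(I_2+n_2I_3)dX_1-n_1I_3\,dX_2,\qquad \alpha_2=-n_2I_3\,dX_1+(I_1+n_1I_3)dX_2$$
are exact. Since $2\operatorname{Re}(U_je^{-i\varphi_j}-1)=I_j+O(q^2)$, partial fractions give
$$\mathbf e^Th\,\mathbf e=\frac{\alpha_1}{z}+\frac{\alpha_2}{z-1}+\mathbf e^TJ\,d\Phi\,\mathbf e+O(q^2).$$
So the upper left entry of $S^ThS$ equals $da+O(q^2)$ for some function $a(X;\lambda)$. The remainder is holomorphic in $\lambda$ and real for real $\lambda$, so its imaginary part is $O(\eta q^2)$. Likewise, the anti-Hermitian part of $S^ThS$ is $O(\eta q)$.

For $\eta\ne0$, write $\psi\in E(z)$ as $\psi=Sc$ with $c=c_0(1,m)$. Define
$$W=\log|c^\dagger\Sigma c|-2\ell(z)(X)-2\sigma\operatorname{Im}a .$$
We have $d(c^\dagger\Sigma c)=2\operatorname{Im}\big[c^\dagger(\mathrm{diag}(K_0,K)+S^ThS)c\big]$. Therefore, wherever $|m|\le\frac12$,
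$$\frac{dW}{\eta}=\frac{2\,m^\dagger F_\lambda m}{\sigma+m^\dagger\Sigma'm}+O(q|m|+q^2).\tag{12}$$
Here $F_\lambda=\eta^{-1}\operatorname{Im}(K-\sigma K_0\Sigma')\to F$ as $\lambda\to\lambda_*$, and the error is uniform in $\lambda$.

*Step 3: a bound up to the real axis.* If $\lambda_*$ is finite, let $\mathcal N$ be a small square centred at it. If $\lambda_*=\infty$, fix a large $\eta_0$ and let $\mathcal N$ be the part of the strip $|\eta|\le\eta_0$ where $|\operatorname{Re}\lambda|$ is large. Then $F_\lambda(v)$ is uniformly definite for $\lambda\in\mathcal N$ and $v$ in a small arc of positive unit vectors.

The average of $\int_Lq^2$ over the lines $L$ with these directions, at distance between $R$ and $2R$ from the origin, is at most $C\iint_{|X|\ge R}q^2/|X|$. So there are arbitrarily distant such lines on which $\|q\|_{L^2(L)}$ is arbitrarily small.

Fix a non-real $\lambda\in\mathcal N$ and suppose $|m|\le\frac12$ on $L$. By (D), (9) and (12), $|dW|/|X|$ is integrable near infinity. Hence there are circles $|X|=R_n\to\infty$ on which the oscillation of $W$ tends to zero. Integrate (12) along the chords that these circles cut from $L$. Definiteness gives
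$$\|m\|_{L^2(L)}\le C\|q\|_{L^2(L)},\tag{13}$$
with $C$ independent of $\lambda$ and $L$.

The Riccati equation gives $|(|m|^2)'|\le C(|m|^2+q|m|)$. This is uniform also for $\lambda_*=\infty$, where $B$ is diagonal with bounded real part. Consequently
$$\sup_L|m|\le C\|q\|_{L^2(L)}\le\tfrac14$$
for a suitable $L$.

By Lemma 1, $\sup_L|m|$ is continuous in non-real $\lambda$. It is at most $\frac12$ on the top and bottom of $\mathcal N$ if $L$ is far enough. By continuity, $|m|\le\frac14$ on $L$ and (13) hold for all non-real $\lambda\in\mathcal N$.

*Step 4: matching.* Let $\lambda\in\mathcal N$ be real. Any sequential limit of $m$, from above or below, solves the Riccati equation on $L$, lies in $L^2(L)$, and is bounded by $\frac14$. The associated $\psi$ is bounded on $L$, since $\psi^\dagger J\psi$ is constant.

If two limits $m,\tilde m$ differ, then
$$y=\tilde\psi-\frac{\psi^\dagger J\tilde\psi}{\psi^\dagger J\psi}\,\psi=O(|m-\tilde m|)$$
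is a non-zero $L^2$ solution along $L$. It satisfies $D(v)y\not\equiv0$, since otherwise $|y|^2=y^\dagger Jy$ would be constant. By (5), such solutions for different real $\lambda$ are orthogonal with weight $D(v)$. Thus they exist for at most countably many $\lambda$.

At each point of $L$, the bounded function $m$ therefore has equal boundary values almost everywhere. By Morera's theorem it is holomorphic in $\mathcal N$. By (10) so is $\Pi$, and the fundamental matrix of (4) carries this to every $X$.

For $\lambda_*=\infty$, the fundamental matrix and its inverse are bounded on $|\eta|\le\eta_0$, locally uniformly in $X$. Lemma 1 covers $|\eta|\ge\eta_0$. So the singularity at $\lambda=\infty$ is removable, with value $\Pi^0$. ∎

### 4.3 Real critical points

For non-real $\lambda\in\Lambda$, let $P_\pm$ be the sum of the $\Pi(z)$ over the preimages with $\pm\operatorname{Im}z>0$. Solutions in the range of $P_\pm$ decay along $X+sv$ as $s\to\pm\infty$ when $v$ is positive. Integrating (5) gives
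$$\pm\eta\,\psi^\dagger J\psi\le0\qquad\text{on the range of }P_\pm.\tag{14}$$
Thus $J(P_--P_+)$ has non-negative Hermitian part for $\eta>0$, and its isolated singularities there are removable. The Herglotz representation and (10) give
$$|P_\pm|\le C/|\eta|\qquad\text{for bounded }\lambda.\tag{15}$$

Near a simple real critical point, choose a real-analytic coordinate with $\lambda-\lambda_*=\pm\kappa^2$. The two nearby preimages lie in opposite half-planes, and the third projector is bounded by Lemma 2. So $|\Pi|\le C/|\operatorname{Im}\kappa^2|$. The sub-mean-value inequality for $\log|\Pi|$ on discs of radius $|\kappa|/2$ then gives $|\Pi|\le C|\kappa|^{-2}$.

At a real double critical point, Appendix B shows that $\Pi$ is meromorphic when $U$ is a rational rogue wave. For small imaginary $\lambda-\lambda_*$, one of $P_\pm$ is a single $\Pi(z)$, so (15) bounds the order of the pole by three.

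Thus, under either hypothesis of Theorem 1, **$\Pi$ has a pole of order at most $M$ at each real critical point.**

### 4.4 Non-real critical points

Let $z_0$ be a non-real critical point. Put
$$\mathcal B(z)=\mathrm{diag}(\mathbf e)^{-1}(\omega^0-\theta)\,\mathrm{diag}(\mathbf e).$$
Its rows sum to zero. Write $y^\perp=(y_1-y_3,y_2-y_3)$, and set $\varpi_N=\min(\langle X\rangle,N^2/\langle X\rangle)$ for $N\ge1$. Appendix A proves that
$$\iint(|dy|^2+|y^\perp|^2)\varpi_N\le C\iint|dy-\mathcal B(z_0)y|^2\varpi_N ,\tag{16}$$
with $C$ independent of $N$, whenever $y$ vanishes near the origin and the left side is finite.

**Lemma 3.** *$\Pi$ is meromorphic at $z_0$.*

*Proof.* Take a small $\varrho$ and a non-vanishing holomorphic section $\psi$ of $E$ over a punctured neighbourhood of $z_0$ containing $0<|z-z_0|\le3\varrho$. The functions $Y_j=\psi_je^{-\xi}/\mathbf e_j$ satisfy $dY=bY$, where $b=\mathcal B(z)+O(q)$ is holomorphic in the whole disc.

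By (9), $Y_k/Y_j\to1$ as $|X|\to\infty$, uniformly on $\varrho/2\le|z-z_0|\le3\varrho$. Multiply $\psi$ by a power of $z-z_0$ so that the $Y_j$ have winding number zero in $z$ for large $|X|$. Split the Laurent series as
$$\log Y_j=f_j+g_j,$$
where $f_j$ contains the negative powers. The functions $f_j$ and $e^{g_j}$ are single-valued in $X$. On $|z-z_0|\le2\varrho$,
$$\tilde b_{jk}:=b_{jk}e^{g_k-g_j}=\mathcal B_{jk}(z)+o(1)\qquad(|X|\to\infty).$$

*Step 1: improved decay.* We have $d\log Y_j=\sum_k\tilde b_{jk}e^{f_k-f_j}$. Taking negative powers,
$$df_j=\Big[\sum_k\tilde b_{jk}\big(e^{f_k-f_j}-1\big)\Big]_- .$$
In the $L^2$ norm on the circle $|z-z_0|=\varrho$, this gives
$$\|df-\mathcal B(z_0)f\|\le(C\varrho+o(1))\|f^\perp\|.$$
By (9), $\iint(\|df\|^2+\|f^\perp\|^2)/\langle X\rangle$ converges at infinity.

Apply (16) to each Laurent coefficient of $\chi f$, where the cutoff $\chi$ equals one near infinity and is supported far out. Sum over the coefficients, absorb the small term, and let $N\to\infty$. We obtain
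$$\iint_{|X|\text{ large}}(\|df\|^2+\|f^\perp\|^2)\langle X\rangle\,dX<\infty.\tag{17}$$
Hence $d(\chi f)\in L^{3/2}\cap L^\infty$, and $f$ is bounded by Sobolev's inequality.

*Step 2: a holomorphic family of operators.* The substitution $Y_j=e^{g_j}y_j$ turns $dY=bY$ into
$$(\mathcal A(z)y)_j:=dy_j-\sum_k\tilde b_{jk}(y_k-y_j)-s_jy_j=0,\qquad s_j=\sum_k\tilde b_{jk}-dg_j .$$
These coefficients are holomorphic in $|z-z_0|\le2\varrho$. For $|z-z_0|>\varrho$, one solution is $y_j=e^{f_j}$. Substituting it on $|z-z_0|=2\varrho$ and using the maximum principle gives $|s_j|\le C\|f^\perp\|$ on the whole disc.

Let $\mathcal X$ be the space of functions on $|X|>R_0$ with
$$\|y\|_{\mathcal X}^2=\iint\big(|dy|^2+|y^\perp|^2+|y|^2/|X|^2\big)/|X|<\infty.$$
On an annulus $R<|X|<2R$, Eq. (17) gives $\|s_j\|_{L^3}^2=o(R^{-2/3})$. On the same annulus,
$$\|y\|_{L^6}^2\le CR^{2/3}\iint(|dy|^2+|y|^2/R^2).$$
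So multiplication by $s_j$ has small norm from $\mathcal X$ to $L^2(dX/|X|)$ when $R_0$ is large. A cutoff, Eq. (16) with $N=1$, and Hardy's inequality now give
$$\|y\|_{\mathcal X}\le C\|\mathcal A(z)y\|_{L^2(dX/|X|)}+C\|y\|_{L^2(R_0<|X|<2R_0)} .$$
The last term is compact. Hence $\mathcal A(z)$ is a holomorphic family with finite-dimensional kernels and closed ranges.

Locally in $z$, Lyapunov–Schmidt reduction identifies these kernels with those of a holomorphic family of maps on a finite-dimensional space. For $\varrho<|z-z_0|<2\varrho$ the kernel is non-zero, since $e^f\in\mathcal X$. By the identity theorem for minors, it is non-zero throughout the disc. Cramer's rule then gives a holomorphic kernel vector near $z_0$ that is not identically zero.

A kernel vector grows at most polynomially, because it lies in $\mathcal X$ and satisfies $|dy|\le C|y|$. Also $dg_j\to0$. The corresponding solution of (4) is therefore $O(e^{\ell(z)(X)+o(|X|)})$, so it lies in $E(z)$ for $z\ne z_0$. Thus $E$ extends holomorphically to $z_0$. The same holds at $\bar z_0$, and (10) completes the proof. ∎

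### 4.5 Recovery of the Gram determinant: proof of Theorem 1

Appendix B shows that rational rogue waves satisfy (D). So in both parts of the theorem, $\Pi(X;z)$ is rational in $z$, with poles only at critical points. We now undo the gauge $\Phi$.

*Normalization.* At $X=0$, choose a rational vector $\psi(z)$ spanning $E(z)$. We can require simple poles at $z=0,1$ and no other zeros or poles on the sphere except at critical points. Extend $\psi$ in $X$ by (4).

The function $-\psi(\bar z)^\dagger J\psi(z)/\lambda'(z)$ is rational and independent of $X$. Its zeros and poles are critical points, and it is non-negative on the real line by (14). It therefore equals $r(z)\overline{r(\bar z)}$, where $r$ is rational with zeros and poles only at critical points. Dividing $\psi$ by $r$, we arrange that
$$\psi(\bar z)^\dagger J\psi(z)=-\lambda'(z).\tag{18}$$

A pole of $\psi$ at a real critical point would now give $\Pi$ a pole of order at least $M+1$. Sec. 4.3 excludes this. Multiplying by powers of $(z-z_0)/(z-\bar z_0)$, we also make $\psi$ regular and non-zero at each $z_0\in Z$.

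Near $z=0$ we have $\psi=\psi_1\,(1,O(z),O(z))^T$, and (4) gives $d\log\psi_1=\theta+O(z)$. The same calculation applies to $\psi_2$ at $z=1$ and to $\psi_3$ at $z=\infty$. So $\psi e^{-\xi}$ is rational in $z$, and its leading coefficients at these three points do not depend on $X$.

Define
$$G(\lambda)=-\sum_{\lambda(z)=\lambda}\frac{\psi(z)e^{-\xi(z)}\,\mathbf e(z)^TJ}{\lambda'(z)},\qquad\text{so that}\quad \psi=G\,\mathbf e\,e^{\xi}.\tag{19}$$
This is a sum of residues, so $G$ is rational with poles only at the points $\overline{\lambda(z_0)}$. By (18), $G$ is $J$-unitary, meaning $G(\bar\lambda)^\dagger JG(\lambda)=J$. Also, $G(\infty)$ is a constant diagonal unitary matrix.

*The admissible space.* Let $\mathcal O_z$ denote holomorphic germs at $z$. For $z_0\in Z$, let $\mathcal L_{z_0}\subset\mathcal O_{z_0}$ be the module generated by $\psi_1,\psi_2,\psi_3$ over holomorphic functions of $\lambda$. It does not depend on $X$.

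At $\lambda_0=\lambda(z_0)$, the map $y\mapsto y\,\mathbf e\,e^\xi$ identifies germs of row vectors with $\bigoplus_{\lambda(z)=\lambda_0}\mathcal O_z$. Its inverse is the residue formula in (19). The rows of $G$ generate $\mathcal L_{z_0}$ if $M=3$. If $M=2$ they generate $\mathcal L_{z_0}\oplus\mathcal O_{z_3}$, because at the third preimage $z_3$ the projector is holomorphic and $\psi\ne0$.

Since $\det G\not\equiv0$, the module $\mathcal L_{z_0}$ has finite codimension. Let $\mathcal V_{z_0}$ be its annihilator. As $\psi(z_0)\ne0$, the space $\mathcal V$ is admissible.

*Comparison.* For any admissible $\mathcal V$, let $\Xi$ be the matrix with columns $\nu_a(\mathbf e\,e^\xi)$. Let $\Omega$ be the matrix in $\tau_{0,0}$, and define $A$ by $\nu_a(\lambda\,\cdot)=\sum_b\nu_bA_{ba}$. Then $i\Omega$ is Hermitian, and (6) and direct differentiation give
$$\Omega A-A^\dagger\Omega=\Xi^\dagger J\Xi,\qquad d(i\Omega)=\Xi^\dagger D\Xi.$$
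Integrate the second identity along half-lines in a generic positive direction. The block of $i\Omega$ with $\operatorname{Im}z_0<0$ is positive definite, and the block with $\operatorname{Im}z_0>0$ is negative definite. Hence $\Omega$ is invertible. Put
$$G_{\mathcal V}=I-\Xi\,\Omega^{-1}(\lambda-A^\dagger)^{-1}\Xi^\dagger J .$$
The first identity shows that $G_{\mathcal V}$ is $J$-unitary, with determinant $\det(\lambda-A)/\det(\lambda-A^\dagger)$. By (6), every $\nu_a$ annihilates $G_{\mathcal V}\mathbf e\,e^\xi$.

So at $\lambda_0$ the row module of $G_{\mathcal V}$ is contained in that of $G$. Both have codimension $\dim\mathcal V_{z_0}$, so they are equal. Thus $GG_{\mathcal V}^{-1}$ is holomorphic and invertible at $\lambda_0$, and by $J$-unitarity also at $\bar\lambda_0$. Liouville's theorem gives $G=G(\infty)G_{\mathcal V}$.

Finally, expand $dG=\omega G-G\omega^0$ at $\lambda=\infty$. After conjugating $H$ by the constant phases $G(\infty)$, we get
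$$J^{-1}(H-H^0)=[G_1,J^{-1}D],\tag{20}$$
where $G_1=-\Xi\Omega^{-1}\Xi^\dagger J$ is the coefficient of $1/\lambda$. In terms of the rows $\Xi_j$ of $\Xi$,
$$U_1=1-\Xi_3\Omega^{-1}\Xi_2^\dagger,\qquad U_2=1+\Xi_1\Omega^{-1}\Xi_3^\dagger,\qquad U_3=1+\Xi_2\Omega^{-1}\Xi_1^\dagger .$$
The formula for the determinant of a rank-one perturbation turns this into (7). ∎

### 4.6 Irreducible parameters: proof of Theorem 2

*Injectivity.* Start from any admissible $\mathcal V$, and put $\psi_{\mathcal V}=G_{\mathcal V}\mathbf e\,e^\xi$. By the codimension count above, its components generate the module annihilated by $\mathcal V$, which does not depend on $X$. Hence $(dG_{\mathcal V}+G_{\mathcal V}\omega^0)G_{\mathcal V}^{-1}$ is regular at each $\lambda_0$, and by $J$-unitarity at each $\bar\lambda_0$. So $\psi_{\mathcal V}$ solves (4) for $U^{\mathcal V}$, and by its growth it spans $E(z)$.

Let $r$ be the ratio of $\psi_{\mathcal V}$ to the vector normalized in Sec. 4.5. It is rational and satisfies $r(z)\overline{r(\bar z)}=1$. It has no zeros or poles except possibly over the points $\bar\lambda_0$, and the symmetry excludes those as well. So $r$ is constant, and $U^{\mathcal V}$ determines $\mathcal V$.

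*Counting.* The vanishing orders of the elements of $\mathcal L_{z_0}$ are the non-negative integers outside $\Gamma$. Let $g$ be the least of them in a residue class modulo $M$. Then $\mathcal L_{z_0}$ contains exactly one element
$$\kappa^g+\sum_{k\in\Gamma,\ k>g}c_{gk}\kappa^k .$$
Conversely, for arbitrary $c_{gk}$ these $M$ elements generate a module with the same set of orders, since leading terms in different residue classes cannot cancel. So the $c_{gk}$ are free coordinates.

For $M=2$ we have $g=0,\,2N+1$, which gives $N$ coordinates. For $M=3$ we have $g=0,\,3N_1+2,\,3N_2+1$, which gives
$$N_1+N_2+(N_2-N_1-1)_++(N_1-N_2)_+=\max(2N_1,2N_2-1).$$

If $\Gamma\neq\emptyset$, some generator has $g+1\in\Gamma$. A translation by $X$ multiplies $\mathcal L_{z_0}$ by $e^{-\xi}$ and shifts $c_{g,g+1}$ by $-\partial_\kappa\xi(z_0)$. By (F3), this shift is a bijection $\mathbb R^2\to\mathbb C$. Translations therefore remove exactly one complex coordinate.

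*Choice of $Z$.* For $M=2$, $\det G$ vanishes to order $N$ at $\lambda_0$. Hence $\det(\psi(\kappa),\psi(-\kappa),\psi(z_3))$ vanishes to order $2N+1$ in $\kappa$. By Cramer's rule, $\Pi$ has a pole of order $2N+1$ at $z_0$, and by (10) also at $\bar z_0$. So $N$ does not depend on which of the two points is put in $Z$. Theorem 1 holds for every $Z$, and the claim follows. ∎

### 4.7 Non-rational rogue waves: proof of Theorem 3

Radiation shifts the background phases by an amount that depends on the direction of $X$, and this normally violates (3). We select three modes with equal group velocity whose shifts cancel.

*Step 1: the modes.* Under (8), $\lambda'<0$ on the real line, and every real $\lambda$ has three real preimages. For a pair $z_a(\lambda),z_b(\lambda)$ of them, define
$$\vartheta=i\big(\xi(z_a)-\xi(z_b)\big),\qquad A=\partial_\lambda\Big(\frac{n_1}{z_a}-\frac{n_1}{z_b}\Big),\qquad \mu=\frac{\partial_\lambda(z_b-z_a)}{A},$$
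$$\mathbf p=(p_1,p_2)=\partial_\lambda\Big(\log\Big|\frac{z_a}{z_b}\Big|,\ \log\Big|\frac{z_a-1}{z_b-1}\Big|\Big).$$
Since $\lambda(z_a)=\lambda(z_b)$,
$$\partial_\lambda\vartheta=A\Big(\frac{X_1}{n_1}-(1+\mu)\frac{X_2}{n_2}\Big).\tag{21}$$

First take $|\lambda|$ large and the pair
$$z_a=\frac{n_1}{\lambda+n_2}+O(\lambda^{-3}),\qquad z_b=1+\frac{n_2}{\lambda+1-n_1}+O(\lambda^{-3}).$$
Then $A\to1$ and, up to $O(\lambda^{-3})$,
$$\mu=\frac{n_1-n_2}{\lambda^2},\qquad \mathbf p=\Big(-\frac1\lambda+\frac{2n_2}{\lambda^2},\ \frac1\lambda+\frac{2n_1-1}{\lambda^2}\Big).$$
Each small $\mu$ with the sign of $n_1-n_2$ is attained at two points $\lambda_\pm(\mu)$, which tend to $\pm\infty$ as $\mu\to0$. By (8), both vectors $\mathbf p_\pm$ lie in the half-plane $p_1+p_2<0$. Their directions tend to $\pm(-1,1)$.

Next take the pair with $z_a<0$ and $z_b>1$. For this pair,
$$p_1+p_2=\frac{z_a^{-1}+(z_a-1)^{-1}}{\lambda'(z_a)}-\frac{z_b^{-1}+(z_b-1)^{-1}}{\lambda'(z_b)}>0 .$$
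The function $\partial_\lambda(z_b-z_a)$ tends to $\pm1$ as $\lambda\to\pm\infty$, so it changes sign at some $\lambda^\circ$. There $\lambda'(z_a)=\lambda'(z_b)$. Together with $|z_a|<|z_a-1|$ and $|z_b|>|z_b-1|$, this forces $z_a^{-2}>z_b^{-2}$, that is, $A>0$. By analyticity, each small $\mu\ne0$ is attained at a point $\lambda_0(\mu)$ near $\lambda^\circ$, with $d\mu/d\lambda\ne0$. Let $\mathbf p_0$ be the corresponding vector.

For small $\mu$, the vector $-\mathbf p_0$ lies inside the cone spanned by $\mathbf p_+$ and $\mathbf p_-$. Hence on a small compact interval $\mathcal M$ of values of $\mu$ there are smooth functions $t_k>0$ with
$$t_0\mathbf p_0+t_+\mathbf p_++t_-\mathbf p_-=0.\tag{22}$$
The intervals $I_k=\lambda_k(\mathcal M)$ are disjoint, and $A>0$ on all three. Given a small real $\beta\in C_c^\infty(\operatorname{int}\mathcal M)$, define a smooth real function $r$ on $\bigcup I_k$, with the sign of $\beta$, by
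$$\log(1+r^2)\,|d\lambda_k/d\mu|=t_k\beta^2.\tag{23}$$

*Step 2: the solution.* On each $I_k$, let $S$ have $J$-orthonormal columns proportional to $\mathbf e(z_a)$, $\mathbf e(z_b)$ and the third eigenvector. Solve the Riemann–Hilbert problem
$$G_+=G_-V,\qquad G(\infty)=I,\qquad V=S\begin{pmatrix}1+r^2&re^{-i\vartheta}&0\\ re^{i\vartheta}&1&0\\0&0&1\end{pmatrix}S^{-1}.$$
For small $r$ it has a unique solution, which is smooth in $X$.

Since $V^\dagger J=JV$, the matrix $G$ is $J$-unitary. Since $dV=[\omega^0,V]$, the form $(dG+G\omega^0)G^{-1}$ is entire in $\lambda$. It therefore has the form (4), with $H$ given by (20) in terms of the coefficient $G_1$ of $1/\lambda$ in $G$. This defines a smooth solution $U$ of (2).

*Step 3: cancellation of the phase shifts.* Put
$$\delta(z)=\exp\Big[\frac1{2\pi i}\int_{\{\partial_\lambda\vartheta<0\}}\log(1+r^2)\,\partial_\lambda\log\frac{z_a-z}{z_b-z}\,d\lambda\Big],\qquad T(\lambda)=\sum_{\lambda(z)=\lambda}\delta(z)\Pi^0(z).$$
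By the residue formula, $T$ is holomorphic and invertible off $\{\partial_\lambda\vartheta\le0\}$. On that set its jump is $S\,\mathrm{diag}(1+r^2,(1+r^2)^{-1},1)S^{-1}$. Both $T$ and $T^{-1}$ are bounded uniformly in $X$, because the density is real.

By (21), the sign of $\partial_\lambda\vartheta$ depends only on $\mu$ and $X$, so it is the same for the three modes. Eqs. (22)–(23) then give $\delta(0)=\delta(1)=1$. Also $\delta(\infty)=1$. Thus
$$T(\infty)=I\qquad\text{for every }X .$$
Since $T$ commutes with $\omega^0$, its coefficient of $1/\lambda$ commutes with $J^{-1}D$. By (20), $U-1=O(|\tilde G_1|)$, where
$$\tilde G=GT^{-1}=I+\tilde G_1/\lambda+\cdots .$$

*Step 4: decay.* Factor the middle matrix in $V$ as upper times lower triangular where $\partial_\lambda\vartheta>0$, and as lower times diagonal times upper where $\partial_\lambda\vartheta<0$. The matrix $T$ removes the diagonal factor. The jump of $\tilde G$ becomes $(I-w_-)^{-1}(I+w_+)$.

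Each of $w_\pm$ is an amplitude of size $O(r)$ times $e^{i\vartheta}$ or $e^{-i\vartheta}$. The phase increases in $w_+$ and decreases in $w_-$.

Let $R=|X|\geq1$. On each $I_k$, let $\lambda_s$ minimize the modulus of the bracket in (21). Then
$$|\partial_\lambda\vartheta|\ge cR|\lambda-\lambda_s|,\qquad |\partial_\lambda^j\vartheta|\le C_jR .$$
Differentiating the integral for $\delta$ shows that the $j$-th derivative of the amplitude is $O(|\lambda-\lambda_s|^{-j})$.

Put $p=1/(2\alpha)\in(1,\infty)$, and let $C_\pm$ be the boundary values of the Cauchy integral. Decompose $w_+$ by a smooth dyadic partition about $\lambda_s$. The piece within distance $O(R^{-1/2})$ has $L^p$ norm $O(R^{-\alpha})$.

Rescale the piece at distance $\varsigma\ge R^{-1/2}$ by $\lambda=\lambda_s+\varsigma y$, and put $\mathsf N=R\varsigma^2$. Two integrations by parts show that its Fourier transform, and the derivative of that transform, are $O((\mathsf N+|k|)^{-2})$ at frequencies $k\le0$. Hence $C_-$ of this piece is $O(\mathsf N^{-1}\langle y\rangle^{-1})$, with $L^p(d\lambda)$ norm $O(\varsigma^{1/p}/\mathsf N)$.

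Summing over the pieces, and treating $w_-$ in the same way, we get
$$\|C_-w_+\|_p+\|C_+w_-\|_p=O(R^{-\alpha}),\qquad \int w_\pm\,d\lambda=O(R^{-1/2}).$$
The Beals–Coifman representation is
$$Y=I+C_+(Yw_-)+C_-(Yw_+),\qquad \tilde G_1=-\frac1{2\pi i}\int Y(w_++w_-)\,d\lambda .$$
If $\sup|\beta|$ is small enough, depending on $p$, the equation for $Y-I$ is a contraction in $L^p$, uniformly in $X$. So $\|Y-I\|_p=O(R^{-\alpha})$, and therefore $U-1=O(R^{-\alpha})$.

*Step 5: non-rationality.* For non-real, non-critical $\lambda$, the matrices $G^{\pm1}$ are bounded in $X$. So $\Pi=G\Pi^0G^{-1}$ are the projectors onto the solutions of growth $\ell(z)$, and they are determined by $U$. On $I_k$ their boundary values satisfy
$$\operatorname{tr}\big(\Pi_+(z_a)\Pi_-(z_a)\big)=\operatorname{tr}\big(V\Pi^0(z_a)V^{-1}\Pi^0(z_a)\big)=1+r^2 .$$
Hence $U$ determines $\beta^2$. If $U$ were rational, Appendix B and Lemma 2 would give $\Pi_+=\Pi_-$, so $\beta=0$. ∎

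## 5. Conclusion and Discussion

We have shown that the three families of Yang and Yang are the complete list of rational rogue waves of the three-wave system, and we have determined their parameter spaces. Outside the borderline case, the same list contains every rogue wave with decay exponent above $1/2$. Without a decay condition the list is incomplete: on the backgrounds (8) there are rogue waves that depend on an arbitrary function.

Two questions remain open. In the borderline case $\Delta=0$ of the explosive and backscatter systems, we have classified only the rational rogue waves. We also have not determined the full set of backgrounds that carry non-rational ones. The cancellation condition (22) gives a way to look for them on other backgrounds and in other multi-component systems.

## Appendix A

In this appendix we prove (16). Write $z=z_0$, and let $\mathsf M(k)=ik-\mathcal B(z):\mathbb C^3\to\mathbb C^6$ be the symbol of $d-\mathcal B(z)$, where $k$ is a real covector.

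A null vector of $\mathsf M(k)$ yields a joint eigenvector of $\omega^0$ with eigenvalue $\theta(z)+ik$. By (F2), this requires $k=0$.

Three of the six equations $dy=\mathcal By$ are
$$i\partial_1y_3=\frac{y_1-y_3}{z},\qquad i\partial_2y_3=\frac{y_2-y_3}{z-1},\qquad i\partial_2y_1=\frac{z(y_2-y_1)}{z-1}.$$
For small $k$ they give, up to errors $O(|\mathsf My|)$,
$$y^\perp=-\big(zk_1,(z-1)k_2\big)y_3,\qquad \big(z^2k_1-(z-1)^2k_2+O(|k|^2)\big)y_3=0 .$$
By (F3), $|z^2k_1-(z-1)^2k_2|\ge c|k|$. Combining this with injectivity for $k\ne0$ and the dominant term $ik$ for large $k$, we get
$$|k||y_3|+\langle k\rangle|y^\perp|\le C|\mathsf M(k)y|\qquad\text{for all }k.$$

Let $\tilde{\mathsf M}$ be the matrix of $\mathsf M$ in the coordinates $(|k|y_3,\langle k\rangle y^\perp)$. It is bounded below. Since the rows of $\mathcal B$ sum to zero, it satisfies $|\partial^a\tilde{\mathsf M}|\le C_a|k|^{-|a|}$. Its left inverse $(\tilde{\mathsf M}^\dagger\tilde{\mathsf M})^{-1}\tilde{\mathsf M}^\dagger$ satisfies the same estimates.

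By the weighted multiplier theorem [16], such a multiplier is bounded on $L^2(\varpi)$ for each Muckenhoupt $A_2$ weight $\varpi$, with a norm controlled by the $A_2$ constant. The weights $\varpi_N$ are uniformly $A_2$, because $\langle X\rangle\in A_2(\mathbb R^2)$ and
$$\frac{\varpi_N(X)}{\varpi_N(X')}\le\frac{\langle X\rangle}{\langle X'\rangle}+\frac{\langle X'\rangle}{\langle X\rangle}.$$
This proves (16) for compactly supported $y$.

In general, Hardy's inequality gives $\iint|y|^2|X|^{-3}\le4\iint|dy|^2|X|^{-1}<\infty$. Cutoffs at large radii therefore converge in both norms, and (16) follows.

## Appendix B

In this appendix, $U$ is a rational rogue wave.

**Condition (D) holds.** The function $R\mapsto\sup_{|X|\ge R}|U-1|$ is semialgebraic and tends to zero. It is therefore $O(R^{-\delta})$ for some $\delta>0$. On lines parallel to the axes, the real and imaginary parts of $U_j$ have a bounded number of intervals of monotonicity. Hence
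$$\iint_{R<|X|<2R}|\nabla U|=O(R^{1-\delta}),\qquad\text{so}\qquad \iint|\nabla U|/\langle X\rangle<\infty .$$

Near infinity write $U_j=e^{a_j+i\phi_j}$, with $a_j,\phi_j\to0$. Eq. (2) becomes
$$\partial_j\log U_j=i\big(1-e^{a_k+a_l-a_j-i(\phi_1+\phi_2+\phi_3)}\big).$$
Thus $|a_j|+|\phi_1+\phi_2+\phi_3|\le C|\nabla U|$.

Extend $\phi_1,\phi_2$ to the plane by a cutoff. Let $\varphi_1,\varphi_2$ be their convolutions with a fixed mollifier, and put $\varphi_3=-\varphi_1-\varphi_2$. Then $q\to0$ and
$$\iint q/\langle X\rangle\le C+C\iint|\nabla U|/\langle X\rangle<\infty,$$
which implies (D).

**$\Pi$ is meromorphic at every critical point.** We work in the original gauge. By Lemmas 1 and 2, $\Pi$ is holomorphic on the sphere minus the critical points.

Restrict (4) to a generic line $X=sv$. The entries of $H(v)$ are rational in $s$ and holomorphic for $s_0\le|s|\le\infty$, for some $s_0>0$. Let $\Psi$ be the fundamental matrix with $\Psi(s_0)=I$, continued to the universal cover of $s_0\le|s|<\infty$. For a constant matrix $Y$, put $\hat Y=\Psi Y\Psi^{-1}$.

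For real $s$, expand $\Pi$ in powers of $1/\lambda$ at $z=0$. The equation $\Pi'=[\omega(v),\Pi]$ determines the off-diagonal entries of the coefficients recursively, and $\Pi^2=\Pi$ determines the diagonal ones. So each coefficient is a polynomial in the entries of $H(v)$ and their derivatives.

By the identity theorem, applied to Cauchy integrals around $z=0$, the same expansion holds for complex $s$. Each coefficient is single-valued and holomorphic at $s=\infty$, where it takes its background value. Therefore $Y=\Pi(s_0v;z)$ satisfies
$$\hat Y(s_0e^{2\pi i})=Y,\qquad \frac1{2\pi i}\oint_{|s|=s_0}\hat Y\,\frac{ds}{s^{k+1}}=\delta_{k0}\Pi^0(z)\quad(k\ge0).\tag{24}$$
This holds for $z$ near $0$, and by continuation for all non-critical $z\neq0,1,\infty$.

For generic $z$, the linear system (24) has only one solution. Indeed, let $\hat Y\ne0$ solve the homogeneous system, and let $Y_*$ be its leading coefficient at $s=\infty$. Then $Y_*$ commutes with $\omega^0(v)$. For each of the three projectors, $\operatorname{tr}(\hat Y\Pi)$ is constant and tends to zero, so $\operatorname{tr}(Y_*\Pi^0)=0$. As $\omega^0(v)$ has simple eigenvalues, $Y_*=0$, a contradiction.

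The coefficients of (24) are meromorphic at the critical points. Cramer's rule, applied to nine independent equations, shows that $\Pi$ is meromorphic there.
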